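\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[A converse to the Euler-Maclaurin formula]{A converse to the Euler-Maclaurin formula and applications to geometric quantization}
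\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicities arising in geometric quantization are piecewise quasi-polynomial, and such functions have semi-classical expansions of Euler-Maclaurin type. We prove the converse: an integer-valued function whose twisted expansions have geometric remainder bounds is piecewise quasi-polynomial for large $k$. We also show that a sequence of virtual characters of polynomial size, obeying a Kirillov-type formula near the identity, is eventually a Riemann-Roch character on a weighted projective space. Both results follow from a microlocal form of the P\'olya-Carlson theorem: if a distribution on a torus has integer Fourier coefficients, each fibre of its wave front set is a finite union of torsion cosets. Finally we give a formula that reconstructs multiplicities from their expansions.
\end{abstract}

\maketitle

\section{Introduction}
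Let $\Lambda$ be a lattice in a real vector space $V$, let $T=\operatorname{Hom}(\Lambda,U(1))$, and let $T_\bQ\subset T$ be the subgroup of points of finite order. To a function $m$ on $\bZ_{>0}\times\Lambda$ one attaches the measures
\[ \Theta(m;k)=\sum_{\lambda\in\Lambda}m(k,\lambda)\,\delta_{\lambda/k}, \]
and the twists $(g\cdot m)(k,\lambda)=g^\lambda m(k,\lambda)$, $g\in T_\bQ$. The basic example is the multiplicity of the weight $\lambda$ in the quantization of a Hamiltonian $T$-manifold at level $k$. The leading term of $\Theta(m;k)$ is then the Duistermaat-Heckman measure.

Loizides, Paradan and Vergne \cite{LPV} introduced a space $\cS(\Lambda)$ of piecewise quasi-polynomial functions which contains these examples. Its elements are locally finite sums of functions $q(k,\lambda)[\lambda\in kP+\sigma]$, with $q$ a quasi-polynomial, $P$ a rational polyhedron and $\sigma$ a rational vector. They proved that for $m\in\cS(\Lambda)$ each $\Theta(g\cdot m;k)$ has an asymptotic expansion in powers of $k^{-1}$, and that these expansions together determine $m$. They asked whether there are larger spaces with these properties, and whether $m$ can be recovered by a general reconstruction theorem.

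We answer the second question, and we answer the first for integer-valued functions. The answer to the first is that polyhedra are unavoidable, provided the remainders are bounded as they are in the classical Euler-Maclaurin formula. Write $\|\varphi\|_N=\max_{|\alpha|\le N}\sup|\partial^\alpha\varphi|$.

\begin{definition}\label{def:uniform}
The family $\Theta(m;k)$ has a \emph{uniform expansion} on an open set $U\subset V$ if there are integers $s,k_0\ge0$, constants $C>0$ and $0<\epsilon\le1$, and distributions $\theta_n(k)$ on $U$, with a common period $D$ in $k$, such that the remainders
\[ \cR_N(k)=\Theta(m;k)-k^s\sum_{0\le n<N}k^{-n}\theta_n(k) \]
satisfy
\begin{equation}\label{eq:uniform}
|\pair{\cR_N(k)}{\varphi}|\le Ck^s(\epsilon k)^{-N}\|\varphi\|_N
\end{equation}
for all $N\ge0$, $k>k_0$ and $\varphi\in C_c^\infty(U)$. We call $\epsilon$ the \emph{rate}. We omit $U$ if this holds near every point of $V$.
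\end{definition}

Nothing is assumed about the shape of the $\theta_n$. Since expansions only see large $k$, we call $m$ \emph{eventually piecewise quasi-polynomial} if for each bounded $B\subset V$ it agrees with an element of $\cS(\Lambda)$ when $\lambda/k\in B$ and $k$ is large.

\begin{theorem}\label{thm:main}
An integer-valued function $m$ is eventually piecewise quasi-polynomial if and only if $\Theta(g\cdot m;k)$ has a uniform expansion for every $g\in T_\bQ$.
\end{theorem}

By \cite[\S3]{LPV}, the coefficients $\theta_n$ are then derivatives of polynomial measures on rational polyhedra. So the piecewise polynomiality discovered by Duistermaat and Heckman is forced by integrality, whether or not there is a manifold behind $m$.

In the compact case much less is needed. Say that $m$ is of \emph{compact type} if it is integer-valued and, for some $C$, satisfies $|m(k,\lambda)|\le Ck^C$ and vanishes for $|\lambda|>Ck$. Then $\chi_k(t)=\sum_\lambda m(k,\lambda)t^\lambda$ is a virtual character of $T$.

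\begin{theorem}\label{thm:compact}
Let $m$ be of compact type, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The untwisted family $\Theta(m;k)$ has a uniform expansion.
\item[(ii)] Uniformly for $\xi$ in a neighborhood of $0\in V^*$,
\[ \chi_k(e^{\ii\xi})=\sum_{j=0}^sk^j\int_Ye^{\ii k\pair{\xi}{\mu(y)}}a_j(k;y,\xi)\,dy+O(k^{-\infty}). \]
Here $Y$ is a finite measure space, $\mu\colon Y\to V$ and the $a_j$ are bounded and measurable, and the $a_j$ are periodic in $k$.
\item[(iii)] The moments $\sum_\lambda m(k,\lambda)\lambda^\alpha$ are quasi-polynomials in $k\ge1$ with a common period.
\end{enumerate}
Then there are $d_j\in\bZ_{>0}$, $\lambda_j\in\Lambda$ and a Laurent polynomial $h$ with integer coefficients such that
\begin{equation}\label{eq:rational}
\sum_{k\ge1}\chi_k(t)z^k=\frac{h(z,t)}{\prod_j(1-z^{d_j}t^{\lambda_j})}.
\end{equation}
In particular $m$ agrees for large $k$ with an element of $\cS(\Lambda)$.
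\end{theorem}

Both theorems come from a statement about Fourier series. Let $\Gamma$ be a lattice with character torus $\bT$. A \emph{torsion coset} in $\bT$ is a set $gS$, where $S$ is a subtorus and $g$ has finite order. Let $\cP(\Gamma)$ be the algebra of finite sums of quasi-polynomials multiplied by characteristic functions of rational polyhedra.

\begin{theorem}\label{thm:introWF}
Let $f\colon\Gamma\to\bZ$ have polynomial growth, and let $u=\sum_\gamma f(\gamma)x^\gamma\in\mathcal D'(\bT)$. For each non-zero $w\in\Gamma\otimes\bR$, the set $\{x\mid(x,w)\in\operatorname{WF}(u)\}$ is a finite union of torsion cosets. If for every $w$ these cosets are tangent to $w^\perp$, then $f\in\cP(\Gamma)$.
\end{theorem}

The ancestor of Theorem \ref{thm:introWF} is the P\'olya-Carlson theorem \cite{Carlson}: a power series with integer coefficients and radius of convergence $1$ is rational or has a natural boundary. Versions in several variables are due to Straube \cite{Straube} and Yu \cite{Yu}; see also \cite{BCNZ}. The related theorems of Szeg\H{o} and Helson on finitely valued sequences are discussed in \cite{BSW}. These results assume analytic continuation or a gap in the spectrum, and they involve all the coefficients at once. Case (iii) of Theorem \ref{thm:compact} reduces to analytic continuation and belongs to that circle of ideas. For our other results it is essential that mere smoothness suffices, and that one can work near a single direction $w$. The proof combines a construction of small integer polynomials in the manner of Fekete \cite{Fekete} with the dilation argument used for bounded configurations in \cite{Bhattacharya,KariSzabados}.

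The article is organized as follows. Section \ref{sec:geom} draws geometric consequences from the theorems above. Section \ref{sec:uniform} shows that piecewise quasi-polynomial functions have uniform expansions, and deduces the reconstruction formula (Theorem \ref{thm:reconstruct}). Sections \ref{sec:WF} and \ref{sec:criterion} prove local forms of the two assertions of Theorem \ref{thm:introWF}. Section \ref{sec:converse} proves Theorems \ref{thm:main} and \ref{thm:compact}. We do not discuss the conjecture of \cite{LPV} on the kernel of a single expansion.

Three examples show that the hypotheses of Theorem \ref{thm:main} cannot be dropped. The real-valued function $e^{\lambda/k}$ on $\bZ_{>0}\times\bZ$ has uniform expansions for all twists, so integrality is needed. For any $h\colon\bZ\to\{0,1\}$, the function $(-1)^{\lambda_1}h(\lambda_2)$ has untwisted uniform expansion $0$, so twists are needed outside the compact case.

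To see that uniformity is needed, take $\Lambda=\bZ$ and any $p\in C^\infty(\bR,\bR)$. Let $n=n_k$ tend to infinity so slowly that $2^nn\cdot n!\le\sqrt k$ for large $k$, and put $\nabla_k=(1-\tau_{n!})^n$, where $\tau$ denotes translation. Choose a real sequence $u_k$ with $\nabla_ku_k(\lambda)=kp(\lambda/k)$, and set $m(k,\cdot)=\nabla_k\lfloor u_k\rfloor$. (This is sigma-delta rounding; compare \cite{DaubechiesDeVore}.) The rounding error is $\nabla_k$ applied to a bounded sequence. Fix $g\in T_\bQ$, so that $g^{n!}=1$ for large $k$. Summation by parts shows that the error pairs with $g^\lambda\varphi(\lambda/k)$ to give $O(k^{-\infty})$. Hence
\[ \Theta(m;k)\sim k^2p(x)\,dx,\qquad\Theta(g\cdot m;k)\sim0\quad(g\ne1). \]
Thus, without uniformity, every smooth density is a semi-classical limit of integers. Unicity fails as well, since all the expansions of $\nabla_k\delta_0$ vanish.

\bigskip
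\noindent\textbf{Conventions and notation.} We use coordinates in a basis of $\Lambda$, and $|\xi|$ is the maximum norm on $V^*$. We write $e^{\ii\xi}\in T$ for the character $\lambda\mapsto e^{\ii\pair{\xi}{\lambda}}$. Brackets $[\,\cdot\,]$ denote characteristic functions. An element $Q=\sum_ac_ax^a$ of $\bZ[\Gamma]$ is viewed both as a function on $\bT$ and as the operator $\sum_ac_a\tau_a$, where $(\tau_af)(\gamma)=f(\gamma-a)$. We put $\|Q\|_1=\sum_a|c_a|$. Functions on $\bZ_{>0}\times\Lambda$ are extended by zero to $\bZ\oplus\Lambda$.

\section{Geometric applications}\label{sec:geom}
Nothing in this section is used later.

\subsection{From Kirillov's formula to Riemann-Roch characters.}
The equivariant index of a Dirac operator on a compact manifold, twisted by the powers of a line bundle, is given near the identity by the Berline-Vergne formula \cite[Chapter 8]{BGV}. That formula has the form (ii) of Theorem \ref{thm:compact}, with $\mu$ the moment map. Conversely, every formula of this form has a geometric origin.

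\begin{corollary}
Under any of the hypotheses of Theorem \ref{thm:compact}, there are a weighted projective stack $\mathbb P$ with a linear $T$-action and a virtual sum $\mathcal E$ of equivariant line bundles on $\mathbb P$ such that, for large $k$, $\chi_k$ is the equivariant Euler characteristic of $\cO(k)\otimes\mathcal E$.
\end{corollary}
\begin{proof}
Give $\mathbb P$ one homogeneous coordinate of degree $d_j$ and weight $\lambda_j$ for each factor in \eqref{eq:rational}. Replace each monomial $z^dt^\lambda$ of $h$ by $\cO(-d)\otimes\bC_\lambda$. For large $k$ there is no higher cohomology.
\end{proof}

For a compact connected Lie group, one applies Theorem \ref{thm:compact} to a maximal torus and multiplies $h$ by the Weyl denominator. The multiplicities of the irreducible representations are then piecewise quasi-polynomial too.

\subsection{A converse to Ehrhart's theorem.}
\begin{corollary}
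Let $K\subset V$ be a compact convex set with non-empty interior. Suppose that the Riemann sums $\sum_{\lambda\in kK\cap\Lambda}\delta_{\lambda/k}$ have a uniform expansion, or that the sums $\sum_{\lambda\in kK\cap\Lambda}\lambda^\alpha$ are quasi-polynomials in $k$ with a common period. Then $K$ is a rational polytope.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:compact} to $m=[\lambda\in kK]$. We obtain finitely many rational hyperplanes with the following property. For each chamber of their complement there is a quasi-polynomial which equals $m$ for large $k$, when $\lambda/k$ stays in a compact subset of that chamber. A chamber meeting $\partial K$ would meet both the interior and the exterior of $K$, and its quasi-polynomial would equal both $1$ and $0$. So $\partial K$ lies in the union of the hyperplanes.
\end{proof}

\subsection{Torus actions by Fourier integral operators.}
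Let $P_1,\dots,P_d$ be commuting self-adjoint classical pseudodifferential operators of order $1$ on a closed manifold $X$. Assume that $\sum P_j^2$ is elliptic and that the joint spectrum lies in $\bZ^d$. Let $f(\gamma)$ be the multiplicity of the joint eigenvalue $\gamma$. This function was studied by Colin de Verdi\`ere \cite{CdV0,CdV} and by Guillemin and Sternberg \cite{GS}. The next result describes it exactly, with no regularity condition on the direction of $\gamma$.

\begin{corollary}
The function $f$ belongs to $\cP(\bZ^d)$.
\end{corollary}
\begin{proof}
By Weyl's law $f$ has polynomial growth. The principal symbol $p=(p_1,\dots,p_d)$ generates a homogeneous action of $\bT$ on $T^*X\setminus0$, which has finitely many stabilizers. We use the Poisson relation (\cite{DG} for $d=1$, \cite{CdV} in general): if $(x,w)$ is in the wave front set of $\operatorname{Tr}e^{\ii\pair{t}{P}}=\sum_\gamma f(\gamma)x^\gamma$, $x=e^{\ii t}$, then $x$ fixes a point $y$ with $p(y)=w$. If $\xi$ is in the Lie algebra of the stabilizer of $y$, then $\pair{\xi}{p}$ is critical at $y$, so $\pair{\xi}{w}=0$ by Euler's identity. Now apply Theorem \ref{thm:introWF}.
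\end{proof}

\section{Uniform expansions and reconstruction}\label{sec:uniform}

\subsection{A normal form.}
The following lemma uses the relations of Varchenko and Gelfand \cite{VG}.

\begin{lemma}\label{lem:normal}
Every element of $\cP(\bZ\oplus\Lambda)$ agrees for large $k$ with a finite sum of functions
\begin{equation}\label{eq:normal}
q(k,\lambda)\prod_{i\in I}[\pair{a_i}{\lambda}\ge e_ik+c_i],
\end{equation}
where $q$ is a quasi-polynomial, $e_i,c_i\in\bZ$, and the $a_i\in\Lambda^*$ are linearly independent.
\end{lemma}
\begin{proof}
Only the independence has to be arranged. Put $\ell_i=\pair{a_i}{\lambda}-e_ik-c_i$, and suppose $\sum n_ia_i=0$ with some $n_i>0$. Then $\sum n_i\ell_i$ is an affine function of $k$ alone. If it is eventually non-negative, the sign pattern
\[ \ell_i<0\ \text{ when }n_i>0,\qquad\ell_i\ge0\ \text{ when }n_i<0 \]
does not occur for large $k$. Otherwise the opposite pattern does not occur. The characteristic function of either pattern is $\pm\prod_{n_i\ne0}[\ell_i\ge0]$ plus products with fewer factors. We conclude by induction on the number of factors.
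\end{proof}

A function \eqref{eq:normal} has the form $q[\lambda\in kP+\sigma]$, since we can solve $\pair{a_i}{\sigma}=c_i$. In the other direction, only finitely many terms of an element of $\cS(\Lambda)$ contribute when $\lambda/k$ is bounded \cite[\S3]{LPV}. So $m$ is eventually piecewise quasi-polynomial if and only if, over each bounded set and for large $k$, it agrees with an element of $\cP(\bZ\oplus\Lambda)$.

\subsection{Remainder estimates.}
We first record a consequence of \eqref{eq:uniform}. We have $k^{s-n}\theta_n(k)=\cR_n(k)-\cR_{n+1}(k)$. Letting $k\to\infty$ in a residue class gives
\begin{equation}\label{eq:coeff}
|\pair{\theta_n(k)}{\varphi}|\le C\epsilon^{-n}\|\varphi\|_n.
\end{equation}
For a finite set $\mathcal B\subset\Lambda$ and $g\in T$, let $\delta_{\mathcal B}(g)$ be the minimum of $1$ and of those numbers $|1-g^b|$, $b\in\mathcal B$, that are non-zero.

\begin{proposition}\label{prop:direct}
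Let $m$ be eventually piecewise quasi-polynomial, with complex values, and let $U\subset V$ be bounded and open. There are $c>0$ and a finite set $\mathcal B\subset\Lambda$ such that, for every $g\in T_\bQ$, the family $\Theta(g\cdot m;k)$ has a uniform expansion on $U$ with rate $c\,\delta_{\mathcal B}(g)$.
\end{proposition}
\begin{proof}
We follow the reduction to dimension one in \cite[\S3]{LPV}, keeping track of the constants.

Let $\zeta=e^{2\pi\ii\vartheta}$ be a root of unity. Put $\delta=1$ if $\zeta=1$, and $\delta=\min(1,|1-\zeta|)$ otherwise. The periodic distributions
\[ b_n(x)=\sum_{0\ne j\in\bZ+\vartheta}\frac{e^{2\pi\ii jx}}{(2\pi\ii j)^n} \]
satisfy $b_0=\sum_{y\in\bZ}\zeta^y\delta_y-[\zeta=1]$ and $b_n'=b_{n-1}$. For $n\ge1$ they are functions bounded by $C_\zeta\delta^{-n}$. For $x_0\in\bZ$ and $F\in C_c^\infty(\bR)$, integration by parts gives
\[ \sum_{y\ge x_0}\zeta^yF(y)=[\zeta=1]\int_{x_0}^\infty F+\sum_{n=1}^N(-1)^nb_n(x_0^-)F^{(n-1)}(x_0)+(-1)^N\int_{x_0}^\infty b_NF^{(N)}. \]
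Take $x_0=ek$ and $F(x)=\varphi(x/k)$. This gives a uniform expansion of rate $\delta$, with $s=1$, for $\zeta^y[y\ge ek]$ on any bounded set. Replacing $ek$ by $ek+c$ adds finitely many terms $\pm\zeta^{ek+j}\varphi(e+j/k)$, which we expand by Taylor's formula. The sum over all $y\in\bZ$ is treated in the same way and has no boundary terms.

Uniform expansions are preserved by sums, by multiplication of $m$ by polynomials in $(k,\lambda)$ and by periodic functions of $k$, and by linear changes of coordinates. They are also preserved by tensor products. Indeed the $N$-th remainder of $\Theta\otimes\Theta'$ is
\[ \cR_N\otimes\Theta'+\sum_{n<N}k^{s-n}\theta_n\otimes\cR'_{N-n}, \]
and we apply \eqref{eq:uniform} and \eqref{eq:coeff} to each of the $N+1$ terms. Each of these operations multiplies the smallest rate involved by a constant independent of $g$.

Now consider a term \eqref{eq:normal}. Complete the $a_i$ to a basis of $V^*$ contained in $\Lambda^*$. The coordinates $y_i=\pair{a_i}{\lambda}$ embed $\Lambda$ in $\bZ^r$ with finite index. Extend the term by zero to $\bZ^r$, and extend $g$ to a character $(g_i)$ of $\bZ^r$. The twisted term is a finite sum of functions
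\[ \prod_i(\zeta_ig_i)^{y_i}\prod_{i\in I}[y_i\ge e_ik+c_i], \]
multiplied by polynomials and by periodic functions of $k$. The $\zeta_i$ lie in a fixed finite set of roots of unity.

Choose $M$ with $M\bZ^r\subset\Lambda$ and all $\zeta_i^M=1$. Put into $\mathcal B$ the multiples $b^{(i)}$ by $M$ of the basis vectors of $\bZ^r$. Then $(\zeta_ig_i)^M=g^{b^{(i)}}$. If $\zeta_ig_i\ne1$, then either $\zeta_ig_i$ is a non-trivial $M$-th root of unity, or $|1-\zeta_ig_i|\ge\delta_{\mathcal B}(g)/M$. This gives the stated rate.
\end{proof}

\subsection{Oscillating test functions.}
The point of uniformity is that it allows frequencies proportional to $k$. Suppose \eqref{eq:uniform} holds. Let $\phi\in C_c^\infty(U)$ be a \emph{Gevrey cutoff}, meaning that $\sup|\partial^\alpha\phi|\le C_1^{|\alpha|+1}|\alpha|!^2$ for all $\alpha$. Such a $\phi$ can be chosen equal to $1$ near any given compact subset of $U$ \cite[\S1.4]{Hormander}. Fix $A>0$, and let $N\le A\log k$ and $|\xi|\le\epsilon/4$. For large $k$, Leibniz' rule gives
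\[ \|\phi\,e^{\ii k\pair{\xi}{\cdot}}\|_N\le C_1(\epsilon k/4+C_1N^2)^N\le C_1(\epsilon k/3)^N. \]
Therefore
\begin{equation}\label{eq:osc}
|\pair{\cR_N(k)}{\phi\,e^{\ii k\pair{\xi}{\cdot}}}|\le CC_1k^s3^{-N}.
\end{equation}

\subsection{The reconstruction formula.}
Let $m,U,c,\mathcal B$ be as in Proposition \ref{prop:direct}, and put $\epsilon_g=c\,\delta_{\mathcal B}(g)$. We claim that the open sets
\[ \Omega_g=\{ge^{\ii\xi}\mid|\xi|<\epsilon_g/4\},\qquad g\in T_\bQ, \]
cover $T$. Given $x\in T$, let $H$ be the closed subgroup defined by those equations $y^b=1$, $b\in\mathcal B$, that $x$ satisfies. Points of finite order are dense in $H$. If $g\in H\cap T_\bQ$ is close enough to $x$, then $\delta_{\mathcal B}(g)\ge\delta_{\mathcal B}(x)/2$ and $x\in\Omega_g$.

Choose a finite set $G\subset T_\bQ$ and a partition of unity $(\pi_g)_{g\in G}$ on $T$ subordinate to the $\Omega_g$. Define functions on $V$ by
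\[ \kappa_g(v)=\int_{|\xi|<\epsilon_g/4}\pi_g(ge^{\ii\xi})\,e^{\ii\pair{\xi}{v}}\,d\xi, \]
where $d\xi$ corresponds to the Haar measure of mass $1$ on $T$. These choices depend on $m$ only through the directions of its walls and the periods of its quasi-polynomials. Write $\Theta(g\cdot m;k)\sim k^s\sum_nk^{-n}\theta_n^g(k)$ on $U$, with the same $s\ge0$ for all $g\in G$.

\begin{theorem}\label{thm:reconstruct}
Let $\phi\in C_c^\infty(U)$ be a Gevrey cutoff and let $N=\lceil(s+1)\log k\rceil$. Uniformly in those $\lambda$ with $\phi(\lambda/k)=1$,
\[ m(k,\lambda)=\sum_{g\in G}g^{-\lambda}\sum_{n<N}k^{s-n}\pair{\theta_n^g(k)}{\phi\cdot\kappa_g(k\,\cdot-\lambda)}+O(k^{-1}). \]
If $m$ is integer-valued and $k$ is large, then $m(k,\lambda)$ is the integer nearest to this finite sum.
\end{theorem}
\begin{proof}
For $\nu\in\Lambda$ we have $\sum_gg^\nu\kappa_g(\nu)=\int_Tx^\nu dx=[\nu=0]$. Hence
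\[ m(k,\lambda)=\sum_{g\in G}g^{-\lambda}\pair{\Theta(g\cdot m;k)}{\phi\cdot\kappa_g(k\,\cdot-\lambda)}. \]
The test function is an integral of the functions $\phi\,e^{\ii k\pair{\xi}{\cdot}}$, $|\xi|<\epsilon_g/4$, against a complex measure of total variation at most $1$. Apply \eqref{eq:osc}.
\end{proof}

This plays for general $m$ the role that the Dahmen-Micchelli formula \cite{DM} plays for unimodular partition functions. For $m\in\cS(\Lambda)$, the values at large $k$ determine all the others \cite[\S5]{LPV}.

\section{The wave front set of an integer-valued function}\label{sec:WF}
In this section and the next, $\Gamma$ is a lattice in a Euclidean space $E$ of dimension $d$, and $\bT$ is its torus of characters. The letter $R$ denotes a large real parameter.

\subsection{Definition.}
Let $w\in E\setminus0$. A function $f$ on $\Gamma$ is \emph{tempered at} $w$ if there are a bounded neighborhood $U$ of $w$ and a constant $A$ such that $|f|\le R^A$ on $RU\cap\Gamma$ for large $R$. For $\psi\in C_c^\infty(U)$ and $y\in\bT$ put
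\[ F_{\psi,R}(y)=\sum_\gamma\psi(\gamma/R)f(\gamma)y^\gamma. \]

\begin{definition}
A point $x\in\bT$ lies outside $W_w(f)$ if there is a $\psi$, equal to $1$ near $w$, such that $F_{\psi,R}=O(R^{-\infty})$ uniformly near $x$.
\end{definition}

The set $W_w(f)$ is closed and depends only on the ray through $w$. If $f$ is real, it is stable under $x\mapsto x^{-1}$.

Suppose $\psi'$ is supported where $\psi=1$. Then $F_{\psi',R}$ is the convolution of $F_{\psi,R}$ with the kernel $\sum_\gamma\psi'(\gamma/R)y^\gamma$. This kernel is $O(R^d)$ everywhere, and $O(R^{-\infty})$ outside any neighborhood of $1$. So the estimate near $x$ passes from $\psi$ to $\psi'$. In particular a single $\psi$ works on any given compact set disjoint from $W_w(f)$.

\begin{remark}\label{rem:WF}
If $f$ has polynomial growth and $u=\sum f(\gamma)x^\gamma$, then $F_{\psi,R}$ is the image of $u$ under the Fourier multiplier $\psi(\cdot/R)$. Thus $W_w(f)$ is the fibre over $w$ of the usual wave front set of $u$ \cite[\S8.1]{Hormander}.
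\end{remark}

For the rest of this section $f$ is integer-valued and tempered at $w$, and $W=W_w(f)$.

\subsection{Small polynomials vanish.}
\begin{lemma}\label{lem:filter}
Let $Q\in\bZ[\Gamma]$ satisfy $|Q|<1$ on $W$. Then:
\begin{enumerate}
\item[(a)] there are $c>0$ and a neighborhood $U$ of $w$ such that $Q^nf=0$ on $RU\cap\Gamma$, for $n=\lceil c\log R\rceil$ and all large $R$;
\item[(b)] $Q$ vanishes on $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $0<\rho<1$ with $|Q|<\rho$ on $W$. Choose $\psi$, equal to $1$ near the closure of a neighborhood $U$ of $w$, with $F_{\psi,R}=O(R^{-\infty})$ on the compact set $\{|Q|\ge\rho\}$. We have $|F_{\psi,R}|\le R^{A'}$ everywhere, for some $A'$. Take $c=(A'+1)/\log(1/\rho)$. The operator $Q^n$ moves points by $O(\log R)$. So for $\gamma\in RU$,
\[ |Q^nf(\gamma)|=\Big|\int_\bT Q(y)^nF_{\psi,R}(y)y^{-\gamma}dy\Big|\le\rho^nR^{A'}+\|Q\|_1^n\,O(R^{-\infty}). \]
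Since $\|Q\|_1^n$ grows like a power of $R$, the right side tends to $0$. The left side is an integer.

(b) Write $Q=\sum c_ax^a$. Let $y$ range over a compact set on which $Q\ne0$. Consider the operator on $C_c^\infty(E)$ given by
\[ L\eta=\sum_ac_ay^a\,\eta(\cdot+a/R), \]
and write $L=Q(y)(1-\Sigma)$. There is a constant $C\ge1$, independent of $j,R,y$, such that
\[ \|\Sigma\eta\|_j\le C\|\eta\|_j,\qquad\|\Sigma\eta\|_j\le CR^{-1}\|\eta\|_{j+1}. \]
By (a) and transposition, $F_{L^n\eta,R}(y)=0$ for every $\eta$ supported in $U$.

Fix $\psi\in C_c^\infty(U)$ equal to $1$ near $w$, and fix $M\ge1$. Let $p_M(X)=\sum_{i<M}\binom{n+i-1}{i}X^i$. Then
\[ (1-X)^np_M(X)=1+X^Mp(X), \]
where $\deg p<n$ and $\|p\|_1\le2^n(n+M)^M$. Take $\eta=Q(y)^{-n}p_M(\Sigma)\psi$, so that $L^n\eta=\psi+p(\Sigma)\Sigma^M\psi$. All these functions are supported in $U$ for large $R$, and
\[ \|p(\Sigma)\Sigma^M\psi\|_0\le(2C)^n(n+M)^M(C/R)^M\|\psi\|_M. \]
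Hence $F_{\psi,R}(y)=O(R^{A''-M}\log^MR)$, with $A''$ independent of $M$. So no point where $Q\ne0$ lies in $W$.
\end{proof}

\subsection{Cyclotomic sets.}
The Galois group of $\bQ$ acts on the points of finite order of $\bT$, and so on torsion cosets. We call the union of one orbit of torsion cosets a \emph{cyclotomic set}. Finite unions of cyclotomic sets are real algebraic, so they satisfy the descending chain condition.

Let $Z$ be the cyclotomic set generated by $gS$. Split $\Gamma=\Gamma_0\oplus\Gamma_1$, where $\Gamma_0$ is the annihilator of $S$. We may take $g$ trivial on $\Gamma_1$. Let $\ell$ be its order and $\cO=\bZ[e^{2\pi\ii/\ell}]$. Restriction to $gS$ maps $\bZ[\Gamma]$ onto the integral domain $\cO[\Gamma_1]$, and $Z$ is the zero set of the kernel. The restrictions to the other components $g^\sigma S$ are obtained by applying the embeddings $\sigma\colon\cO\to\bC$ to the coefficients.

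\begin{lemma}\label{lem:fekete}
Let $W'\subsetneq Z$ be closed and stable under $x\mapsto x^{-1}$, and let $\delta>0$. There is a non-zero $Q\in\cO[\Gamma_1]$ with $|Q|<\delta$ on $W'$.
\end{lemma}
\begin{proof}
Choose the component $gS$ so that $S'=\{y\in S\mid gy\in W'\}$ differs from $S$. Write $\cO\otimes\bR=\bF\times\bF'$, where $\bF=\bR$ or $\bC$ corresponds to the inclusion $\cO\subset\bC$. An element of $\bF[\Gamma_1]$ vanishes on the components of $Z$ other than $g^{\pm1}S$. Its supremum on $W'$ is therefore its supremum on $S'$.

Let $e=\dim S$. If $e=0$, then $S'$ is empty. The symmetric convex set $\{|Q|<\delta\text{ on }W'\}$ in $\cO\otimes\bR$ has infinite volume, and Minkowski's theorem applies.

Suppose $e\ge1$, and order $\Gamma_1=\bZ^e$ lexicographically, as in \cite{HL}. Since $S'\ne S$, there is a real trigonometric polynomial on $S$ of mean zero which is negative on $S'$. If $\bF=\bR$, then $S'$ is symmetric and we take it to be even. It is the real part of some $h\in\bF[\Gamma_1]$ that has only positive exponents. A long enough partial sum $u$ of the series for $e^h$ satisfies
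\[ u=1+(\text{terms with positive exponents}),\qquad|u|\le\rho<1\ \text{ on }S'. \]
Let $b\ge1$ be an integer bounding the coordinates of the exponents of $u$ in absolute value.

Consider the polynomials over $\cO\otimes\bR$ with exponents in $[-2bn,2bn]^e$. They form a real vector space of dimension $N=O(n^e)$, in which those with coefficients in $\cO$ form a lattice. Start from the basis $\beta y^\alpha$, where $\beta$ runs over fixed real bases of $\bF$ and $\bF'$. Multiply by $u^n$ those basis vectors with $\beta\in\bF$ and $\alpha\in[-bn,bn]^e$. This change of basis is unitriangular, so the new basis $(\mathbf e)$ has determinant $\exp(O(n^e))$ with respect to the lattice.

Each $\mathbf e$ is bounded on $W'$ by a number $\nu_{\mathbf e}$. We may take $\nu_{\mathbf e}=C\rho^n$ for the modified vectors, of which there are at least $n^e$, and $\nu_{\mathbf e}=C$ for the others. Every element of the box
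\[ \Big\{\sum t_{\mathbf e}\mathbf e\ \Big|\ |t_{\mathbf e}|<\frac{\delta}{N\nu_{\mathbf e}}\Big\} \]
has absolute value less than $\delta$ on $W'$. The logarithm of the volume of this box is at least $n^{e+1}\log(1/\rho)-O(n^e\log n)$. For large $n$, Minkowski's theorem gives a non-zero lattice point in it.
\end{proof}

\subsection{The structure theorem.}
\begin{theorem}\label{thm:WF}
If $f$ is integer-valued and tempered at $w$, then $W_w(f)$ is a finite union of cyclotomic sets.
\end{theorem}
\begin{proof}
Suppose $P\in\bZ[\Gamma]$ vanishes on $W$, and let $p>\|P\|_1$ be a prime. Write $P(x^p)=P(x)^p+pQ(x)$ with $Q\in\bZ[\Gamma]$. On $W$ we have $|Q|\le\|P\|_1/p<1$, so $Q$ vanishes on $W$ by Lemma \ref{lem:filter}. Hence so does $P(x^p)$. This polynomial has the same norm as $P$, and we can iterate. Thus $P(x^q)$ vanishes on $W$ whenever all prime factors of $q$ exceed $\|P\|_1$.

Let $X$ be minimal among the finite unions of cyclotomic sets that contain $W$, and write it as an irredundant union. Suppose $W\ne X$. Then $X=Z\cup X'$, where $Z$ is one of the cyclotomic sets, $W\cap Z\ne Z$, and $X'$ is the union of the others. Since $\cO[\Gamma_1]$ is a domain, some $Q_0\in\bZ[\Gamma]$ vanishes on $X'$ and not on all of $Z$. Lemma \ref{lem:fekete} gives $Q_1\in\bZ[\Gamma]$, not identically zero on $Z$, with $|Q_1|<1/\|Q_0\|_1$ on $W\cap Z$. The product $P=Q_0Q_1$ satisfies $|P|<1$ on $W$, so it vanishes on $W$. Its image $\sum_\alpha c_\alpha y^\alpha$ in $\cO[\Gamma_1]$ is non-zero.

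Put $M=\ell\cdot(\|P\|_1)!$, and apply the first paragraph with $q=1+jM$. If $g^\sigma y\in W\cap Z$, we get
\[ \sum_\alpha\sigma(c_\alpha)\,y^\alpha\,(y^{M\alpha})^j=0\qquad(j=0,1,2,\dots). \]
By Vandermonde's determinant, $y^{M\alpha}=y^{M\beta}$ for two distinct exponents $\alpha,\beta$ of this sum. So $W\cap Z$ lies in the zero set $Z''\subset Z$ of a product of binomials which is non-zero in $\cO[\Gamma_1]$. The set $Z''$ is a finite union of cyclotomic sets. Moreover $Z''\cup X'$ does not contain $Z$, again because $\cO[\Gamma_1]$ is a domain. This contradicts the minimality of $X$.
\end{proof}

\subsection{Difference equations.}
For products of binomials, the exponent in Lemma \ref{lem:filter} can be made independent of $R$.

\begin{proposition}\label{prop:binomial}
Suppose $\Pi=\prod_{i=1}^J(1-x^{a_i})$ vanishes on $W$, where $0\ne a_i\in\Gamma$. There are an integer $N$ and a neighborhood $U$ of $w$ such that $\Pi^Nf=0$ on $RU\cap\Gamma$ for all large $R$.
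\end{proposition}
\begin{proof}
By Lemma \ref{lem:filter}, $\Pi^nf=0$ on $RU$ with $n=O(\log R)$. We lower the exponents of the factors one at a time, shrinking $U$ at each step. At a given step we have $(1-\tau_a)^nh=0$ on $RU$, where $a$ is one of the $a_i$, and $h$ is obtained from $f$ by applying the other factors with their current exponents. Thus $h$ is integer-valued, and $|h|\le2^{O(n)}R^A\le R^{A'}$ on $RU$ after shrinking $U$.

Let $U'$ be a neighborhood of $w$ whose closure lies in the interior of $U$. There is $\delta>0$ such that, for $\gamma\in RU'$, the function $j\mapsto h(\gamma+ja)$ on $|j|\le\delta R$ is a polynomial of some degree $e<n$. If $e\ge1$, its $e$-th difference is a non-zero integer. Its $e$-th difference with step $t=\lfloor\delta R/e\rfloor$ is $t^e$ times that integer, so $t^e\le2^eR^{A'}$. For large $R$ we have $t\ge2\sqrt R$, and hence $e\le2A'$. So on $RU'$ the exponent $n$ can be replaced by $\lfloor2A'\rfloor+1$.
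\end{proof}

\section{A criterion for piecewise quasi-polynomiality}\label{sec:criterion}
The aim of this section is the following result. With Theorem \ref{thm:WF} and Remark \ref{rem:WF}, it implies Theorem \ref{thm:introWF}.

\begin{theorem}\label{thm:criterion}
Let $\cU\subset E\setminus0$ be an open cone, and let $f\colon\Gamma\to\bZ$ be tempered at each point of $\cU$. Suppose that $\Lie S\subset w^\perp$ whenever $w\in\cU$ and $gS$ is a torsion coset contained in $W_w(f)$. Then on each closed cone contained in $\cU\cup\{0\}$, the function $f$ agrees with an element of $\cP(\Gamma)$.
\end{theorem}

\subsection{Polynomiality along rays.}
The open convex cones $U$ considered below are so narrow that any two of their vectors have positive inner product. A \emph{tail} of $U$ is a set $\{\gamma\in U\mid|\gamma|>K\}$. Tails are stable under addition of vectors of $U$.

\begin{definition}
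A function $f\colon\Gamma\to\bC$ is \emph{polynomial along rays near} $w$ if every conic neighborhood of $w$ contains an open convex cone $U\ni w$ with the following property. For some $a\in U\cap\Gamma$ and some $N$, the function $(\tau_{-a}-1)^Nf$ vanishes on a tail of $U$.
\end{definition}

The last condition says that $j\mapsto f(\gamma+ja)$, $j\ge0$, is a polynomial of degree less than $N$ for each $\gamma$ in the tail. It persists when $a$ is replaced by a positive multiple.

\begin{lemma}\label{lem:rays}
Under the hypotheses of Theorem \ref{thm:criterion}, $f$ is polynomial along rays near every $w\in\cU$.
\end{lemma}
\begin{proof}
Let $E_w$ be the smallest rational subspace of $E$ containing $w$. If $gS\subset W_w(f)$, then $(\Lie S)^\perp$ is rational and contains $w$, so it contains $E_w$. By Theorem \ref{thm:WF}, $E_w$ therefore has a basis $b_1,\dots,b_e$ in $\Gamma$ such that $x^{b_i}=1$ on $W_w(f)$. By Proposition \ref{prop:binomial} there are $N_0$ and an open convex cone $U_0\ni w$ such that all the $(1-\tau_{b_i})^{N_0}f$ vanish on a tail of $U_0$.

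Let $U\ni w$ be any open convex cone whose closure lies in $U_0\cup\{0\}$. Since $w\in E_w$, we can choose $a\in U\cap\sum\bZ b_i$. The element $\tau_{-a}-1$ lies in the ideal generated by the $1-\tau_{b_i}$. So its power of order $eN_0$ lies in the ideal generated by the $(1-\tau_{b_i})^{N_0}$, and it annihilates $f$ on a tail of $U$.
\end{proof}

\subsection{Induction on the dimension.}
The next lemma completes the proof of Theorem \ref{thm:criterion}. It is similar in spirit to Muchnik's criterion for Presburger sets \cite{Muchnik}.

\begin{lemma}
Suppose $f\colon\Gamma\to\bC$ is polynomial along rays near every point of an open cone $\cU\subset E\setminus0$. Then on each closed cone contained in $\cU\cup\{0\}$, it agrees with an element of $\cP(\Gamma)$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. It suffices to show that for each $w\in\cU$, the function $f$ agrees with an element of $\cP(\Gamma)$ on a tail of a cone around $w$. Indeed, by compactness the closed cone is then covered by finitely many rational polyhedral cones $K_i$, with $f=f^{(i)}\in\cP(\Gamma)$ on $K_i$ outside a bounded set. The function $\sum_if^{(i)}[K_i]\prod_{j<i}(1-[K_j])$ needs correcting at only finitely many points.

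Choose $U\subset\cU$, $a$ and $N$ for $w$ as in the definition. Write $a=Da_0$ with $a_0$ primitive. Split $\Gamma=\bZ a_0\oplus\Gamma'$, and let $p\colon E\to E'=\Gamma'\otimes\bR$ be the projection. Each line $\gamma'+\bZ a_0$ meets the tail of $U$ in a half-line, on which $f$ is a quasi-polynomial of period $D$ and degree less than $N$. Extending these quasi-polynomials to the whole lines defines a function $\tilde f$ on $\Gamma$. By interpolation,
\[ \tilde f(\gamma'+ja_0)=\sum_{i=0}^{ND-1}q_i(j)f_i(\gamma'),\qquad f_i(\gamma')=\tilde f(\gamma'+ia_0), \]
with fixed quasi-polynomials $q_i$. We will show that the $f_i$ are polynomial along rays near every $u\in E'\setminus0$. By induction they then lie in $\cP(\Gamma')$, and so $\tilde f\in\cP(\Gamma)$.

Since $a_0\in U$, there is $w'\in U$ with $p(w')=u$. Apply the hypothesis at $w'$. We obtain a cone $U'\subset U$, with $p(U')$ inside any prescribed conic neighborhood of $u$, together with $a'\in U'\cap\Gamma$ and $N'$, such that
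\[ h=(\tau_{-a'}-1)^{N'}\tilde f \]
vanishes on a tail of $U'$. Replacing $a'$ by $Da'$, we may assume $a'=p(a')+ta_0$ with $t\in D\bZ$.

Choose an open convex cone $U''\subset E'$ that contains $u$ and $p(a')$, and whose closure lies in $p(U')\cup\{0\}$. For $\gamma'$ in a suitable tail $U''_\infty$ of $U''$, the line $\gamma'+\bZ a_0$ has at least $ND$ consecutive points in the tail of $U'$. On this line $h$ is a quasi-polynomial of period $D$ and degree less than $N$. Therefore $h=0$ on $p^{-1}(U''_\infty)$.

We also have $(\tau_{ta_0}-1)^N\tilde f=0$ everywhere, and
\[ \tau_{-p(a')}-1=\tau_{ta_0}(\tau_{-a'}-1)+(\tau_{ta_0}-1). \]
The set $p^{-1}(U''_\infty)$ is stable under adding $a'$ and $\pm a_0$. Expanding by the binomial theorem, we find that $(\tau_{-p(a')}-1)^{N+N'}\tilde f$ vanishes on it. Hence $(\tau_{-p(a')}-1)^{N+N'}f_i=0$ on $U''_\infty$, as required.
\end{proof}

\section{The converse theorems}\label{sec:converse}
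We now take $\Gamma=\bZ\oplus\Lambda$, so that $\bT=U(1)\times T$. Fix $\psi_0\in C_c^\infty((\frac12,2))$ equal to $1$ near $1$.

We will use the following estimate. Let $\eta\in C_c^\infty((\frac12,2))$, and let $y\in\bC$ satisfy $|y|\le1+2/R$ and $|1-y^D|\ge\delta$. Multiplying the sum below by $(1-y^D)^L$ shows that, for each $L$ and all large $R$,
\begin{equation}\label{eq:parts}
\Big|\sum_{k\equiv k_1\bmod D}\eta(k/R)y^k\Big|\le C_{L,D,\delta}\|\eta\|_LR^{1-L}.
\end{equation}

\subsection{From expansions to wave front sets.}
\begin{proposition}\label{prop:gap}
Suppose $\Theta(g\cdot m;k)$ has a uniform expansion near $v$, with rate $\epsilon$ and period $D$. Then $m$ is tempered at $(1,v)$. Moreover, if $|\xi|<\epsilon/4$ and $(z,ge^{\ii\xi})\in W_{(1,v)}(m)$, then $(ze^{\ii\pair{\xi}{v}})^D=1$.
\end{proposition}
\begin{proof}
The case $N=0$ of \eqref{eq:uniform} gives $|m(k,\lambda)|\le Ck^s$ for $\lambda/k$ near $v$ and $k$ large.

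Let $(z,\xi)$ vary in a small neighborhood of a point where $(ze^{\ii\pair{\xi}{v}})^D\ne1$ and $|\xi|<\epsilon/4$. Choose a Gevrey cutoff $\phi$, equal to $1$ near $v$, with support so small that $|1-(ze^{\ii\pair{\xi}{u}})^D|\ge\delta>0$ for $u$ in it. For the cutoff $\psi(t,y)=\psi_0(t)\phi(y/t)$ we have
\[ F_{\psi,R}(z,ge^{\ii\xi})=\sum_k\psi_0(k/R)z^k\pair{\Theta(g\cdot m;k)}{\phi\,e^{\ii k\pair{\xi}{\cdot}}}. \]
Fix $M$, and expand to order $N=\lceil M\log R\rceil$. By \eqref{eq:osc}, the remainders contribute $O(R^{s+1-M})$.

What is left is the sum, over $n<N$ and $k_1\bmod D$, of the terms $\pair{\theta_n(k_1)}{\phi H}$, where
\[ H(u)=\sum_{k\equiv k_1}\psi_0(k/R)k^{s-n}(ze^{\ii\pair{\xi}{u}})^k. \]
For $|\alpha|\le n$, we estimate $\partial^\alpha H$ by \eqref{eq:parts} with $\eta(t)=t^{s-n+|\alpha|}\psi_0(t)$. This function has $\|\eta\|_L\le C_L4^N$. So on the support of $\phi$,
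\[ |\partial^\alpha H|\le C_L4^NR^{s+1-L}R^{|\alpha|-n}. \]
For large $R$ and $|\beta|\le N$ we have $|\partial^\beta\phi|\le C_1(C_1N^2)^{|\beta|}\le C_1R^{|\beta|}$. Leibniz' rule then gives $\|\phi H\|_n\le C_L'8^NR^{s+1-L}$. By \eqref{eq:coeff}, these terms add up to
\[ O\big(N(8/\epsilon)^NR^{s+1-L}\big). \]
Here $(8/\epsilon)^N=O(R^{M\log(8/\epsilon)})$, and $L$ may be chosen after $M$. Thus $F_{\psi,R}=O(R^{s+1-M})$ for every $M$.
\end{proof}

\subsection{The general case.}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:direct}. Conversely, suppose all the twists of $m$ have uniform expansions. Let $(\zeta,g)S$ be a torsion coset in $W_{(1,v)}(m)$, with $(\zeta,g)$ of finite order. Let $(\xi_0,\xi)\in\Lie S$. For all small real $t$, Proposition \ref{prop:gap} gives
\[ \big(\zeta e^{\ii t(\xi_0+\pair{\xi}{v})}\big)^D=1. \]
Hence $\xi_0+\pair{\xi}{v}=0$. So Theorem \ref{thm:criterion} applies on the half-space $\cU=\bR_{>0}\times V$. On the cone over any compact subset of $V$, the function $m$ agrees with an element of $\cP(\Gamma)$. Lemma \ref{lem:normal} finishes the proof.
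\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:reconstruct} gives a unicity theorem in which no structure is assumed in advance.

\begin{corollary}
Let $m,m'$ be integer-valued. Suppose that for every $g\in T_\bQ$, the families $\Theta(g\cdot m;k)$ and $\Theta(g\cdot m';k)$ have uniform expansions, and that the two expansions are equal. Then for each bounded $B\subset V$, we have $m(k,\lambda)=m'(k,\lambda)$ when $\lambda/k\in B$ and $k$ is large.
\end{corollary}

\subsection{The compact case.}
\begin{proof}[Proof of Theorem \ref{thm:compact}]
We first show that $W_{(1,v)}(m)\ne\bT$ for every $v$. In case (i) this follows from Proposition \ref{prop:gap}. In the other two cases, let $D$ be the period and choose $z_0$ with $z_0^D=-1$. Take a cutoff of the form $\psi_0(t)\psi_1(y)$, with $\psi_1=1$ on a large ball. It then suffices to show that
\begin{equation}\label{eq:goal}
\sum_k\psi_0(k/R)\chi_k(e^{\ii\xi})z^k=O(R^{-\infty})
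\end{equation}
uniformly for $(z,\xi)$ near $(z_0,0)$, $|z|=1$. In case (ii), this follows by applying \eqref{eq:parts} under the integral sign. Indeed $(ze^{\ii\pair{\xi}{\mu(y)}})^D$ stays close to $-1$, because $\mu$ is bounded.

In case (iii), choose an integer $A$ with $\sum_\lambda|m(k,\lambda)|=O(k^A)$. Fix $1\le k_1\le D$, put $u_j(\xi)=\chi_{k_1+jD}(e^{\ii\xi})$, and let $\Delta$ be the forward difference in $j$. The derivative $\partial^\alpha u_j(0)$ is a polynomial in $j$ of degree at most $|\alpha|+A$. So $\Delta^nu_0$ vanishes to order $n-A$ at $\xi=0$. It is a trigonometric polynomial with frequencies $O(n)$, and the absolute values of its coefficients have sum $O(2^nn^A)$. Taylor's formula gives $|\Delta^nu_0(\xi)|=O(10^{-n})$, uniformly for small $\xi$. By Newton's formula,
\[ \sum_{j\ge0}u_jy^j=\sum_{n\ge0}\Delta^nu_0\,\frac{y^n}{(1-y)^{n+1}}. \]
Hence $\Phi(z')=\sum_k\chi_k(e^{\ii\xi})z'^k$ extends holomorphically to a neighborhood of a closed disc centered at $z_0$, with bounds uniform in $\xi$.

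Now write $\chi_k=\frac1{2\pi\ii}\oint\Phi(z')z'^{-k-1}dz'$. Use the contour that follows $|z'|=1-1/R$ outside this disc, and passes around $z_0$ along the outer arc of its boundary. On this contour $\Phi$ is bounded by a power of $R$, and $z/z'$ stays away from $1$. So \eqref{eq:parts}, with $y=z/z'$ and period $1$, gives \eqref{eq:goal}.

In all three cases, Theorem \ref{thm:WF} now shows that $W_{(1,v)}(m)$ is a finite union of proper torsion cosets. It therefore lies in the zero set of a product of binomials $1-x^a$ with $a\ne0$. By Proposition \ref{prop:binomial}, a power of this product annihilates $m$ on a tail of a cone around $(1,v)$. Finitely many of these cones cover the directions of the support of $m$. We obtain a single product of binomials $\Pi$ such that $\Pi m$ has finite support.

Changing $a$ to $-a$ multiplies a binomial by a unit. So we may write $\Pi=\Pi_0\Pi_1$, where $0\ne\Pi_0\in\bZ[\Lambda]$ and $\Pi_1=\prod_j(1-z^{d_j}t^{\lambda_j})$ with all $d_j>0$. For each $k$ the function $(\Pi_1m)(k,\cdot)$ has finite support, and for large $k$ it is annihilated by $\Pi_0$. Since $\bZ[\Lambda]$ is a domain, it vanishes for large $k$. Thus $h=\Pi_1m$ has finite support, which is \eqref{eq:rational}.

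Finally, $m$ is a finite linear combination of translates of the partition function of the vectors $(d_j,\lambda_j)$. A partition function is quasi-polynomial on each of finitely many closed rational cones covering its support \cite{SV}, so it lies in $\cP(\Gamma)$. The last assertion follows from Lemma \ref{lem:normal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCNZ} J.~P. Bell, S.~Chen, K.~D. Nguyen and U.~Zannier, \emph{D-finiteness, rationality, and height III: multivariate P\'olya-Carlson dichotomy}, arXiv:2306.02590.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{Bhattacharya} S.~Bhattacharya, \emph{Periodicity and decidability of tilings of $\bZ^2$}, Amer. J. Math. \textbf{142} (2020), 255--266.

\bibitem{BSW} A.~Borichev, M.~Sodin and B.~Weiss, \emph{Spectra of stationary processes on $\bZ$}, arXiv:1701.03407.

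\bibitem{Carlson} F.~Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{9} (1921), 1--13.

\bibitem{CdV0} Y.~Colin de Verdi\`ere, \emph{Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. \textbf{54} (1979), 508--522.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Spectre conjoint d'op\'erateurs pseudo-diff\'erentiels qui commutent}, I, Duke Math. J. \textbf{46} (1979), 169--182; II, Math. Z. \textbf{171} (1980), 51--73.

\bibitem{DM} W.~Dahmen and C.~Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. \textbf{308} (1988), 509--532.

\bibitem{DaubechiesDeVore} I.~Daubechies and R.~DeVore, \emph{Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order}, Ann. of Math. \textbf{158} (2003), 679--710.

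\bibitem{DG} J.~J. Duistermaat and V.~Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{Fekete} M.~Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{17} (1923), 228--249.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Homogeneous quantization and multiplicities of group representations}, J. Funct. Anal. \textbf{47} (1982), 344--380.

\bibitem{HL} H.~Helson and D.~Lowdenslager, \emph{Prediction theory and Fourier series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1990.

\bibitem{KariSzabados} J.~Kari and M.~Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481.

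\bibitem{LPV} Y.~Loizides, P.-E. Paradan and M.~Vergne, \emph{Semi-classical analysis of piecewise quasi-polynomial functions and applications to geometric quantization}, arXiv:1907.01428.

\bibitem{Muchnik} An.~A. Muchnik, \emph{The definable criterion for definability in Presburger arithmetic and its applications}, Theoret. Comput. Sci. \textbf{290} (2003), 1433--1444.

\bibitem{Straube} E.~J. Straube, \emph{Power series with integer coefficients in several variables}, Comment. Math. Helv. \textbf{62} (1987), 602--615.

\bibitem{SV} A.~Szenes and M.~Vergne, \emph{Residue formulae for vector partitions and Euler-Maclaurin sums}, Adv. in Appl. Math. \textbf{30} (2003), 295--342.

\bibitem{VG} A.~N. Varchenko and I.~M. Gelfand, \emph{Heaviside functions of a configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.

\bibitem{Yu} T.~Yu, \emph{A multivariate version of Polya-Carlson theorem}, arXiv:2312.00428.

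\end{thebibliography}

\end{document}
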